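\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand\IN{\mathbb{N}}
\newcommand\IZ{\mathbb{Z}}
\newcommand\IK{\mathbb{K}}
\newcommand\IT{\mathbb{T}}
\newcommand\IE{\mathbb{E}}
\newcommand\Alow{\underline{\mathcal{A}}}
\newcommand\Aup{\overline{\mathcal{A}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Chaotic shifts that are not frequently hypercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
~\\[-22mm]
\begin{quote}
\textsc{Abstract}. Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris have asked whether a chaotic operator with a dense generalised kernel must be frequently hypercyclic. We give a negative answer by means of a backward shift with respect to a Schauder basis of Hilbert space. More generally, we obtain such a shift for every lower density that is defined by an asymptotically invariant sequence of averages.
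\end{quote}

\section{Introduction}

We are concerned with the following problem on the relation between chaos and frequent hypercyclicity, which was posed in \cite[Section 2]{BGLP22}.

\begin{question}[Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez, Peris 2022]\label{q1}
Suppose that $T$ is frequently recurrent, or even chaotic, and that $T^nx\to 0$ for a dense set of vectors $x$. Must $T$ be frequently hypercyclic? Is this true at least when $T$ is chaotic and its generalised kernel $\bigcup_{n\geq 1}\ker T^n$ is dense?
\end{question}

Chaos by itself is not enough. Answering a question of Bayart and Grivaux, Menet \cite{Men17} constructed a chaotic operator that is not even upper frequently hypercyclic. Grivaux, Matheron and Menet \cite{GMM21} developed his construction and found, on Hilbert space, chaotic mixing operators that are not upper frequently hypercyclic, as well as chaotic operators that are upper frequently hypercyclic but not frequently hypercyclic. A dense set of orbits that tend to zero changes the situation. It allows one to pass from any open set onto any periodic orbit, and the Baire category theorem then shows that a chaotic operator is upper frequently hypercyclic, see \cite[Section 5]{GMM21} and \cite[Section 2]{BGLP22}. Question \ref{q1} asks if upper density may be replaced by lower density in this result.

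The basic examples of operators with a dense generalised kernel are the unilateral weighted backward shifts, and here the evidence points to a positive answer. If the unit sequences form an unconditional basis then every chaotic weighted shift is frequently hypercyclic \cite{BoGr07}. On $\ell^p$ the two properties are in fact equivalent, by a theorem of Bayart and Ruzsa \cite{BaRu15}, which Charpentier, Grosse-Erdmann and Menet \cite{CGM21} have extended to all boundedly complete unconditional bases. We will see that a counter-example can nonetheless be found among the shifts, and on Hilbert space, once conditional bases are admitted.

\begin{theorem}\label{t-main}
There is a Hilbert sequence space $X$ over $\IN_0$ in which $(e_n)_{n\geq 0}$ is a basis and on which the backward shift $B$ is a chaotic and mixing operator that is not frequently hypercyclic.
\end{theorem}

Since $B$ has a dense generalised kernel, the answer to Question \ref{q1} is negative in each of its forms. The theorem also shows that unconditionality cannot be omitted from the results of \cite{BoGr07} and \cite{CGM21} just quoted.

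We use notation and terminology from Grosse-Erdmann's work \cite{Gro19} on bilateral shifts. He lets the shift act on a space $\widehat X$ of formal series, where only estimates matter and no convergence has to be checked. He asks that orbits approximate the vectors of a given subspace, and he returns to $X$ in a separate step. Our proof has a similar outline, but we build a space rather than a vector. We first define $\widehat{X}$, by a list of estimates. In this space we show that formal periodic series approximate all finite sequences, while $B$ is not frequently hypercyclic even for the line spanned by $e_0$. In \cite{Gro19} the way back to $X$ is provided by the Baire category theorem; here it is provided by weak compactness. The estimates themselves are obtained by placing copies of Babenko's conditional basis \cite{Bab48} along suitable increasing sequences of coordinates.

After the preliminaries of Section \ref{s-nn} we construct in Section \ref{s-semi} two kinds of seminorms. The first kind forces a sequence to be almost periodic on a long stretch; the second kind forces a periodic sequence to have, approximately, a shorter period. In Section \ref{s-hat} they are combined into the norm of $\widehat{X}$, and we study the shift on that space. Section \ref{s-toX} contains the passage to $X$ and the proof of Theorem \ref{t-main}, in a form that covers a large class of lower densities. We close with a comparison with upper densities, see Section \ref{s-upper}.

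\section{Terminology and notation}\label{s-nn}

The scalar field $\IK$ may be real or complex. For an operator $T$ on a separable Banach space, the \textit{return set} of a vector $x$ to a set $U$ is $\{m\geq 0: T^mx\in U\}$. Let $\mathcal{A}$ be a family of subsets of $\IN_0$ and $Z$ a closed subspace. Following \cite{Gro19}, we say that $T$ is \textit{$\mathcal{A}$-hypercyclic for $Z$} if there is a vector whose return set to every open set that meets $Z$ belongs to $\mathcal{A}$. When $Z$ is the whole space, $T$ is simply called \textit{$\mathcal{A}$-hypercyclic}. The families of infinite sets, of sets of positive lower density and of sets of positive upper density give \textit{hypercyclicity}, \textit{frequent hypercyclicity} \cite{BaGr06} and \textit{upper frequent hypercyclicity}, respectively.

A hypercyclic operator with a dense set of periodic points is \textit{chaotic}. The operator $T$ is \textit{mixing} if, for all non-empty open sets $U$ and $V$, the set $T^nU$ meets $V$ for all large $n$; this implies hypercyclicity. A vector is \textit{frequently recurrent} if its return set to each of its neighbourhoods has positive lower density, and $T$ is \textit{frequently recurrent} if such vectors are dense. Clearly, chaotic operators have this property. General references are \cite{BaMa09} and \cite{GrPe11}.

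It costs little to treat many densities at once.

\begin{definition}
An \textit{averaging sequence} is a sequence $\mu=(\mu_N)_{N\geq 0}$ of probability measures on $\IZ$, concentrated on $\IN_0$, such that
\[
v_N:=\sum_{n\in\IZ}\big|\mu_N(\{n+1\})-\mu_N(\{n\})\big|\to 0\quad\text{as $N\to\infty$}.
\]
The \textit{lower} and \textit{upper $\mu$-density} of a set $A$ are $\liminf_N\mu_N(A)$ and $\limsup_N\mu_N(A)$. We write $\Alow_\mu$ and $\Aup_\mu$ for the families of subsets of $\IN_0$ of positive lower and of positive upper $\mu$-density.
\end{definition}

The uniform distributions on $\{0,\ldots,N\}$ give the usual densities. Other examples are the densities along a fixed sequence of values of $N$, and the logarithmic densities; see \cite{ErMo19} for weighted densities in Linear Dynamics.

We have that $\mu_N(\{n\})\leq v_N$, so that $\mu_N(W)\to 0$ for any finite set $W$. Moreover, for any $W\subset\IZ$ and $i\geq 0$,
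\begin{equation}\label{eq-inv}
|\mu_N(W-i)-\mu_N(W)|\leq iv_N.
\end{equation}
If $W$ is a union of $s$ residue classes modulo $q$, then taking the mean of \eqref{eq-inv} over $i=0,\ldots,q-1$ gives
\begin{equation}\label{eq-res}
\Big|\mu_N(W)-\frac{s}{q}\Big|\leq qv_N.
\end{equation}

All sequences $x=(x_n)$ are indexed by $\IN_0$. We write $e_n$ for the unit sequences and $\|x\|_\infty=\sup_n|x_n|$, and we set
\[
Bx=(x_1,x_2,\ldots),\quad Sx=(0,x_0,x_1,\ldots),\quad P_nx=(x_0,\ldots,x_{n-1},0,0,\ldots).
\]
A sequence $p$ is \textit{$q$-periodic} if $B^qp=p$. A \textit{Hilbert sequence space} is a Hilbert space of scalar sequences with continuous coordinate functionals, and `basis' always means Schauder basis. If $(e_n)_{n\geq 0}$ is a basis of a sequence space $X$ then, as in \cite{Gro19}, we put
\[
\widehat{X}=\Big\{x\in\IK^{\IN_0}: \sup_{n\geq 0}\|P_nx\|<\infty\Big\}.
\]

\section{Seminorms that detect periodicity}\label{s-semi}

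Let $\lambda$ be the normalised Lebesgue measure on the unit circle $\IT$. We need the following theorem of Babenko \cite{Bab48}, which is also a special case of \cite{HMW73}: for $-1<\alpha<1$, the Riesz projection $\sum_t a_tz^t\mapsto\sum_{t\geq 0}a_tz^t$ is bounded on $L^2(\IT,|1-z|^\alpha d\lambda)$. We take $\alpha=1/2$. Since multiplication by $z$ is an isometry of this space, there is a constant $\kappa\geq 1$ that bounds the norms of all the projections $\sum_t a_tz^t\mapsto\sum_{t\leq t_0}a_tz^t$, $t_0\in\IZ$.

By a \textit{chain} of length $L$ we mean a sequence $c=(c_1<c_2<\cdots<c_L)$ in $\IN_0$. It defines a seminorm $\beta_c$ on $\IK^{\IN_0}$ by
\[
\beta_c(x)^2=\frac{1}{L}\int_{\IT}\Big|\sum_{t=1}^L x_{c_t}z^t\Big|^2|1-z|^{1/2}\,d\lambda(z).
\]

\begin{lemma}\label{l-chain}
Let $c$ be a chain of length $L$ and $x$ a sequence. Then
\begin{itemize}
\item[\rm (i)] $\beta_c(P_nx)\leq\kappa\beta_c(x)$ for all $n\geq 0$;
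\item[\rm (ii)] $\displaystyle\frac{1}{3L}\sum_{t=1}^{L-1}|x_{c_{t+1}}-x_{c_t}|^2\leq\beta_c(x)^2\leq 2\|x\|_\infty^2$;
\item[\rm (iii)] if $x$ is constant on $c$ then $\beta_c(x)^2\leq 6L^{-1/2}\|x\|_\infty^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since the chain is increasing, (i) follows from the choice of $\kappa$. Assertion (ii) follows from Parseval's identity and the inequalities $\frac13|1-z|^2\leq|1-z|^{1/2}\leq 2$ on $\IT$. For (iii) we note that, if $z=e^{\pm i\theta}$ with $0<\theta\leq\pi$, then $2\theta/\pi\leq|1-z|\leq\theta$ and hence
\[
\Big|\sum_{t=1}^Lz^t\Big|^2|1-z|^{1/2}\leq\min\big(L^2\theta^{1/2},\,8\theta^{-3/2}\big).
\]
Splitting the integral at $\theta=1/L$ we obtain the bound $\frac1\pi(\frac23+16)L^{1/2}\leq 6L^{1/2}$.
\end{proof}

A \textit{chain seminorm} is a seminorm $F$ such that $F^2$ is a finite linear combination, with positive coefficients, of squares $\beta_c^2$. Such a seminorm satisfies the parallelogram law, depends on only finitely many coordinates, and satisfies
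\begin{equation}\label{eq-trunc}
F(P_nx)\leq\kappa F(x),\quad n\geq 0.
\end{equation}

From now on we fix an averaging sequence $\mu$. Our first seminorm is small on $q$-periodic sequences. Conversely, a sequence on which it is not large has to be close to a $q$-periodic one with respect to some $\mu_N$.

\begin{lemma}\label{l-F}
Let $1\leq q\leq a$ be integers and $0<\eta<1$. Then there is a chain seminorm $F$ that depends only on coordinates of index greater than $a$ and has the following properties.
\begin{itemize}
\item[\rm (i)] $F(p)\leq\eta\|p\|_\infty$ for any $q$-periodic sequence $p$.
\item[\rm (ii)] If $F(x)\leq 1$ then there are an integer $N\geq a$ with $av_N\leq\eta$ and a $q$-periodic sequence $p$ such that
\[
\mu_N\big(\{m\geq 0: |x_n-p_n|\leq\eta\text{ for all } n=m,\ldots,m+a\}\big)\geq 1-\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We set
\[
\sigma=\frac{\eta}{3(a+1)},\qquad h=\frac{6q}{\sigma\eta^2},
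\]
and we fix $L\geq 2$ with $6hL^{-1/2}\leq\eta^2$. Since $\mu_N(W)\to 0$ for finite sets $W$, we can choose successively integers $N_1,\ldots,N_L\geq a$ and finite intervals $J_1,\ldots,J_L$ of integers, each with at least $q$ elements, such that $\min J_1>a$, $\min J_{t+1}>\max J_t$ and
\[
av_{N_t}\leq\sigma,\qquad \mu_{N_t}(J_t)\geq 1-\sigma.
\]
For $1\leq t\leq L$ and $0\leq r<q$ let $\nu_{t,r}$ be any probability measure on the non-empty set $J_t\cap(r+q\IZ)$ that dominates the restriction of $\mu_{N_t}$ to this set.

We now select a chain $c=(c_1,\ldots,c_L)$ at random. First $r$ is chosen uniformly from $\{0,\ldots,q-1\}$; given $r$, the $c_t$ are chosen independently with distributions $\nu_{t,r}$. Only finitely many chains occur, so that
\[
F(x)^2=h\,\IE\,\beta_c(x)^2
\]
defines a chain seminorm, which depends only on the coordinates in $\bigcup_tJ_t$. Each chain lies in a single residue class modulo $q$. Thus (i) follows from Lemma \ref{l-chain}(iii) and the choice of $L$.

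Now let $F(x)\leq 1$. By Lemma \ref{l-chain}(ii) there is some $t<L$ with
\[
\IE\,|x_{c_{t+1}}-x_{c_t}|^2\leq\frac{3L}{(L-1)h}\leq\frac{6}{h}.
\]
Let $N=N_t$, and let $p$ be the $q$-periodic sequence whose value on the residue class of $r$ is the mean of $x$ with respect to $\nu_{t+1,r}$. Since $c_t$ and $c_{t+1}$ are independent given $r$, Jensen's inequality yields $\IE\,|x_{c_t}-p_{c_t}|^2\leq 6/h$. Each $n\in J_t$ is taken by $c_t$ with probability at least $\mu_N(\{n\})/q$, hence
\[
\sum_{n\in J_t}\mu_N(\{n\})\,|x_n-p_n|^2\leq\frac{6q}{h}=\sigma\eta^2.
\]
Consequently the set $D=\{n\geq 0:|x_n-p_n|>\eta\}$ satisfies $\mu_N(D\cap J_t)\leq\sigma$, and therefore $\mu_N(D)\leq 2\sigma$. By \eqref{eq-inv} we have that $\mu_N(D-i)\leq 3\sigma$ for $i=0,\ldots,a$. The union of these $a+1$ sets thus has measure at most $\eta$, which proves (ii).
\end{proof}

The second seminorm is also small on $q$-periodic sequences. It detects the failure of a $Q$-periodic sequence to be $q$-periodic, but it ignores what happens near the multiples of $Q$. These blind spots will leave room for a dense set of periodic points.

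\begin{lemma}\label{l-G}
Let $q\geq 1$, let $d\geq 4$ be a multiple of $q$, let $Q=d^2$ and $\eta>0$. Then there is a chain seminorm $G$ that depends only on coordinates whose index has distance at least $d$ from $Q\IZ$ and has the following properties.
\begin{itemize}
\item[\rm (i)] $G(p)\leq\eta\|p\|_\infty$ for any $q$-periodic sequence $p$.
\item[\rm (ii)] If $p$ is $Q$-periodic and $d\leq r\leq Q-2d$ then $|p_{r+q}-p_r|\leq Q^{-2}G(p)$.
\item[\rm (iii)] $G(x)\leq 4Q^3\|x\|_\infty$ for any sequence $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be an even positive integer with $36Q^5L^{-1/2}\leq\eta^2$. For $d\leq r\leq Q-2d$ let $c(r)$ consist of the first $L$ terms of
\[
r,\quad r+q,\quad r+Q,\quad r+q+Q,\quad r+2Q,\quad r+q+2Q,\quad\ldots.
\]
Since $q\leq d$, this is a chain whose terms have distance at least $d$ from $Q\IZ$. We set
\[
G(x)^2=6Q^4\sum_{r=d}^{Q-2d}\beta_{c(r)}(x)^2.
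\]
Each chain lies in one residue class modulo $q$, so that Lemma \ref{l-chain}(iii) gives (i). The upper bound in Lemma \ref{l-chain}(ii) gives $G(x)^2\leq 12Q^5\|x\|_\infty^2$ and hence (iii). Finally, if $p$ is $Q$-periodic then it alternates between the values $p_r$ and $p_{r+q}$ along $c(r)$. Therefore
\[
\beta_{c(r)}(p)^2\geq\frac{L-1}{3L}|p_{r+q}-p_r|^2\geq\frac16|p_{r+q}-p_r|^2,
\]
which implies (ii).
\end{proof}

\section{The shift on $\widehat{X}$ for arbitrary lower densities}\label{s-hat}

We define inductively integers $d_k,q_k,a_k$ and chain seminorms $G_k,F_k$, $k\geq 1$, starting from $q_0=1$. At step $k$ we choose a multiple $d_k$ of $q_{k-1}$ that is so large that
\begin{itemize}
\item[(D1)] $d_k\geq 5q_{k-1}^2$;
\item[(D2)] for $1\leq l<k$, the seminorms $F_l$ and $G_l$ depend only on coordinates of index less than $d_k$, and $F_l(x)\leq d_k\|x\|_\infty$ for all $x$.
\end{itemize}
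We put
\[
q_k=d_k^2,\qquad \eta_k=q_k^{-4},
\]
and we let $G_k$ be given by Lemma \ref{l-G} for $q=q_{k-1}$, $d=d_k$ and $\eta=\eta_k$. Next we choose $a_k\geq q_k$ such that $G_1,\ldots,G_k$ depend only on coordinates of index at most $a_k$. Finally, $F_k$ is given by Lemma \ref{l-F} for $q=q_k$, $a=a_k$ and $\eta=\eta_k$.

Note that $q_k$ divides $q_{k+1}$, that $d_k\geq k$ and $\eta_k\leq 2^{-k}$, and that
\begin{equation}\label{eq-growth}
q_{k+1}\geq 25q_k^4,\qquad \sum_{i>k}\frac{1}{q_i}\leq\frac{2}{q_{k+1}}.
\end{equation}
Both $F_k$ and $G_k$ depend only on coordinates of index at least $d_k$.

For an arbitrary sequence $x$ we now define, with values in $[0,\infty]$,
\[
\rho(x)^2=|x_0|^2+\sum_{k=1}^\infty\big(F_k(x)^2+G_k(x)^2\big),\qquad \|x\|^2=\sum_{j=0}^\infty 4^{-j}\rho(B^jx)^2.
\]
The second formula is the familiar device of Rota \cite{Rot60} for making an operator bounded. Let
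\[
Y=\{x\in\IK^{\IN_0}:\|x\|<\infty\}.
\]
The definitions show that
\[
|x_j|\leq 2^j\|x\|,\qquad F_k(x)\leq\|x\|,\qquad G_k(x)\leq\|x\|,\qquad \|Bx\|\leq 2\|x\|.
\]
The norm satisfies the parallelogram law, and it is lower semicontinuous for coordinatewise convergence. Hence $Y$ is a Hilbert sequence space on which $B$ is an operator. It contains each $e_n$, because $B^je_n=0$ for $j>n$ and $d_k\to\infty$.

Since $B^jP_n=P_{\max(n-j,0)}B^j$, it follows from \eqref{eq-trunc} and lower semicontinuity that
\begin{equation}\label{eq-hat}
\|x\|\leq\sup_{n\geq 0}\|P_nx\|\leq\kappa\|x\|
\end{equation}
for every sequence $x$. Let $X$ be the closure in $Y$ of the finite sequences. By \eqref{eq-hat}, $(e_n)_{n\geq 0}$ is a basis of $X$, and
\[
Y=\widehat{X}.
\]

We first show that $X$ can be approximated by periodic points of $\widehat X$. The series below are formal.

\begin{proposition}\label{p-per}
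Let $y$ be a finite sequence. Then, for all large $k$, the $q_k$-periodic sequence $p^{[k]}=\sum_{i\geq 0}S^{iq_k}y$ belongs to $\widehat{X}$, and $\|p^{[k]}-y\|\to 0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
We may assume that $\|y\|_\infty\leq 1$. Let $y$ be supported in $\{0,\ldots,s\}$, let $k$ be such that $d_k>s$, and write $p=p^{[k]}$ and $u=p-y$. Then $\|p\|_\infty\leq 1$ and $\|u\|_\infty\leq 1$. For $j\geq 0$ we split $\rho(B^ju)^2=R_j+R_j'$, where
\begin{align*}
R_j&=|u_j|^2+\sum_{l<k}F_l(B^ju)^2+\sum_{l\leq k}G_l(B^ju)^2,\\
R_j'&=\sum_{l\geq k}F_l(B^ju)^2+\sum_{l>k}G_l(B^ju)^2.
\end{align*}

The seminorms in $R_j'$ depend only on coordinates of index greater than $s$, where $B^ju$ agrees with the $q_k$-periodic sequence $B^jp$. Part (i) of Lemmas \ref{l-F} and \ref{l-G} therefore gives
\[
R_j'\leq 2\sum_{l\geq k}\eta_l^2\leq 3\cdot 4^{-k},\quad j\geq 0.
\]

Suppose that $j<d_k$. Then any index $n$ in the support of $B^ju$ satisfies $|n-iq_k|<d_k$ for some $i\geq 1$, so that $G_k(B^ju)=0$. Moreover $n>q_k-d_k\geq d_k$, so that the remaining terms of $R_j$ vanish by (D2). Thus $R_j=0$. For arbitrary $j$, (D2) and Lemma \ref{l-G}(iii) give
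\[
R_j\leq 1+kd_k^2+16kq_k^6\leq 18d_k^{13}.
\]
It follows that
\[
\|u\|^2\leq\frac43\big(3\cdot 4^{-k}+18d_k^{13}4^{-d_k}\big),
\]
which is finite and tends to $0$ as $k\to\infty$.
\end{proof}

We come to the main step. An orbit that is bounded on a set of positive lower density cannot keep away from periodicity on a set of positive lower density.

\begin{proposition}\label{p-rigid}
Let $x\in\widehat{X}$, and suppose that $\{m\geq 0:\|B^mx\|\leq M\}$ has positive lower $\mu$-density for some $M>0$. Then for any $\varepsilon>0$ there is some $\ell\geq 1$ such that, for every positive multiple $s$ of $q_\ell$, the set
\[
\{m\geq 0:|x_{m+s}-x_m|>\varepsilon\}
\]
has lower $\mu$-density zero.
\end{proposition}

\begin{proof}
After increasing $M$ and dividing $x$ by it, we may assume that $\|x\|\leq M=1$. Let $E=\{m\geq 0:\|B^mx\|\leq 1\}$, and let $\delta>0$ be such that $\mu_N(E)\geq\delta$ for all large $N$. We fix $\ell\geq 1$ with
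\[
\frac{3}{d_{\ell+1}}<\frac{\delta}{2}\quad\text{and}\quad\frac{14}{q_{\ell+1}}\leq\varepsilon,
\]
and a positive multiple $s$ of $q_\ell$. Let $K>\ell$ be any integer that is so large that $a_K\geq s$, $\eta_K<\delta/4$ and $\mu_N(E)\geq\delta$ for all $N\geq a_K$.

We have that $F_K(x)\leq 1$. Lemma \ref{l-F}(ii) thus provides some $N\geq a_K$ with $a_Kv_N\leq\eta_K$ and a $q_K$-periodic sequence $p$ such that the set
\[
\Omega=\{m\geq 0:|x_n-p_n|\leq\eta_K\text{ for all }n=m,\ldots,m+a_K\}
\]
satisfies $\mu_N(\Omega)\geq 1-\eta_K$. In particular,
\begin{equation}\label{eq-good}
\mu_N(E\cap\Omega)>\tfrac34\delta.
\end{equation}
For $k\leq K$, the seminorm $G_k$ depends only on coordinates of index at most $a_K$. Hence, by Lemma \ref{l-G}(iii),
\begin{equation}\label{eq-Gp}
G_k(B^mp)\leq G_k(B^mx)+4q_k^3\eta_K\leq 2\quad\text{for all $m\in E\cap\Omega$ and $k\leq K$}.
\end{equation}

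For $\ell\leq k\leq K$ let $p^{(k)}$ denote the $q_k$-periodic sequence that agrees with $p$ on $\{0,\ldots,q_k-1\}$; thus $p^{(K)}=p$. We claim that
\begin{equation}\label{eq-desc}
\|p^{(k)}-p^{(k-1)}\|_\infty\leq\frac{3}{q_k},\quad \ell<k\leq K.
\end{equation}
We argue by downward induction. Let $\ell<k\leq K$, and suppose that \eqref{eq-desc} holds for the indices $k+1,\ldots,K$ (there are none if $k=K$). By \eqref{eq-growth} we then have $\|p-p^{(k)}\|_\infty\leq 6/q_{k+1}$. Together with \eqref{eq-Gp} and Lemma \ref{l-G}(iii) this shows that
\begin{equation}\label{eq-Gk}
G_k(B^mp^{(k)})\leq 2+\frac{24q_k^3}{q_{k+1}}\leq 3\quad\text{for all $m\in E\cap\Omega$}.
\end{equation}
Now fix $n\geq 0$. Let $W$ be the set of integers $m$ for which $n-m$ is not congruent modulo $q_k$ to one of the numbers $d_k,\ldots,q_k-2d_k$. It is a union of fewer than $3d_k$ residue classes, so that by \eqref{eq-res}
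\[
\mu_N(W)\leq\frac{3}{d_k}+q_kv_N\leq\frac{3}{d_{\ell+1}}+\eta_K<\tfrac34\delta.
\]
In view of \eqref{eq-good} there are therefore $m\in E\cap\Omega$ and $r\in\{d_k,\ldots,q_k-2d_k\}$ with $n\equiv m+r$ modulo $q_k$. We apply Lemma \ref{l-G}(ii) to the $q_k$-periodic sequence $B^mp^{(k)}$ and obtain from \eqref{eq-Gk} that
\[
\big|p^{(k)}_{n+q_{k-1}}-p^{(k)}_n\big|=\big|p^{(k)}_{m+r+q_{k-1}}-p^{(k)}_{m+r}\big|\leq\frac{3}{q_k^2}.
\]
This holds for every $n\geq 0$. Any index in $\{0,\ldots,q_k-1\}$ is reached from $\{0,\ldots,q_{k-1}-1\}$ in fewer than $q_k$ steps of length $q_{k-1}$. Since $p^{(k)}$ and $p^{(k-1)}$ agree on the latter set and are both $q_k$-periodic, \eqref{eq-desc} follows for the index $k$. The claim is proved.

Summing \eqref{eq-desc} we find that $\|p-p^{(\ell)}\|_\infty\leq 6/q_{\ell+1}$. As $p^{(\ell)}$ is $s$-periodic and $s\leq a_K$, we conclude that, for any $m\in\Omega$,
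\[
|x_{m+s}-x_m|\leq|p_{m+s}-p_m|+2\eta_K\leq\frac{12}{q_{\ell+1}}+2\eta_K\leq\frac{14}{q_{\ell+1}}\leq\varepsilon.
\]
We have thus found, for every large $K$, some $N\geq a_K$ such that
\[
\mu_N\big(\{m\geq 0:|x_{m+s}-x_m|>\varepsilon\}\big)\leq\eta_K.
\]
Letting $K\to\infty$ completes the proof.
\end{proof}

\section{From periodic points in $\widehat{X}$ to chaos in $X$}\label{s-toX}

So far we have not shown that any of the periodic series converges. In a Hilbert space this comes for free, by the classical fact that a basis of a reflexive space is boundedly complete \cite{Jam50}. We obtain the following result; Theorem \ref{t-main} is the case where $\mu_N$ is the uniform distribution on $\{0,\ldots,N\}$.

\begin{theorem}\label{t-general}
Let $\mu$ be an averaging sequence. Then there is a Hilbert sequence space $X$ over $\IN_0$ in which $(e_n)_{n\geq 0}$ is a basis and on which $B$ is an operator with the following properties.
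\begin{itemize}
\item[\rm (a)] $B$ is chaotic and mixing.
\item[\rm (b)] If $x,z\in X$ are such that the return set of $x$ to every neighbourhood of $z$ has positive lower $\mu$-density, then $z$ is a uniform limit of periodic sequences.
\item[\rm (c)] $B$ is not $\Alow_\mu$-hypercyclic, not even for the subspace $\IK e_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be the space of Section \ref{s-hat}. If $x\in\widehat{X}$ then $(P_nx)_n$ is a bounded sequence in the Hilbert space $X$. A subsequence converges weakly to an element of $X$, which necessarily has the same coordinates as $x$. Thus $\widehat{X}=X$, and $B$ is an operator on $X$.

(a) Proposition \ref{p-per} now says that the periodic points of $B$ are dense in $X$. Applying it to $y=e_0$ we see that, for some $q\geq 1$, the series $\sum_{i\geq 0}e_{iq}$ converges in $X$. Hence $e_{iq}\to 0$ as $i\to\infty$, and an application of $B,\ldots,B^{q-1}$ shows that $e_n\to 0$. If $y$ and $y'$ are finite sequences then $y+S^ny'\to y$, and $B^n(y+S^ny')=y'$ for all large $n$. Thus $B$ is mixing, and hence chaotic.

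(b) The hypothesis of Proposition \ref{p-rigid} holds with $M=\|z\|+1$. Given $\varepsilon>0$, let $\ell$ be as in that proposition. Suppose that $|z_{n+s}-z_n|>\varepsilon$ for some $n\geq 0$ and some positive multiple $s$ of $q_\ell$. Then $U=\{y\in X:|y_{n+s}-y_n|>\varepsilon\}$ is a neighbourhood of $z$. The return set of $x$ to $U$ is $(D-n)\cap\IN_0$, where $D=\{m\geq 0:|x_{m+s}-x_m|>\varepsilon\}$. By \eqref{eq-inv} and Proposition \ref{p-rigid} it has lower $\mu$-density zero, which is a contradiction. Hence $z$ is within uniform distance $\varepsilon$ of the $q_\ell$-periodic sequence that agrees with it on $\{0,\ldots,q_\ell-1\}$.

(c) This follows from (b), because $e_0$ has uniform distance at least $1/2$ from every periodic sequence.
\end{proof}

\begin{remark}
The space $X$ is isomorphic to $\ell^2$, and the vectors $f_n=e_n/\|e_n\|$ satisfy $Bf_0=0$ and $Bf_n=w_nf_{n-1}$ with $0<w_n\leq 2$ for $n\geq 1$. Thus $\ell^2$ has a normalised basis with respect to which some weighted backward shift is chaotic but not frequently hypercyclic. By \cite{BoGr07}, such a basis must be conditional.
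\end{remark}

\begin{remark}
The Frequent Hypercyclicity Criterion \cite{BoGr07} requires that the series $\sum_nT^ny$ and $\sum_nS^ny$ converge unconditionally for all $y$ from a dense set, where $S$ is a right inverse of $T$ on that set. Ordinary convergence does not suffice, even on Hilbert space. Indeed, $X$ contains $p=\sum_{i\geq 0}e_{iq}$ for some $q$, and hence the constant sequence $p+Bp+\cdots+B^{q-1}p$. Thus $\sum_ne_n$ converges, and so do $\sum_nS^ny$ and $\sum_nB^ny$ for every finite sequence $y$.
\end{remark}

\section{Upper densities}\label{s-upper}

Theorem \ref{t-general} should be compared with what the Baire category theorem provides. For the usual upper density, assertion (a) below is the result from \cite{GMM21} and \cite{BGLP22} that was recalled in the Introduction; the proof is the standard one, see also \cite{BoGr18}.

\begin{proposition}\label{p-upper}
Let $T$ be a chaotic operator on a separable Banach space such that $T^ny\to 0$ for a dense set of vectors $y$. Then
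\begin{itemize}
\item[\rm (a)] $T$ is $\Aup_\mu$-hypercyclic for every averaging sequence $\mu$;
\item[\rm (b)] $T$ is $\Alow_{\mu}$-hypercyclic for some averaging sequence $\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(V_j)_{j\geq 1}$ be a base of non-empty open sets.

(a) We choose in each $V_j$ a periodic point $p_j$, say of period $s_j$. For $i,j\geq 1$, the set
\[
O_{i,j}=\Big\{x:\mu_N(\{m\geq 0:T^mx\in V_j\})>\frac{1}{2s_j}\text{ for some $N\geq i$}\Big\}
\]
is open, because the inequality is already witnessed by finitely many $m$. If $T^ny\to 0$ then the return set of $p_j+y$ to $V_j$ contains all large multiples of $s_j$, so that $p_j+y\in O_{i,j}$ by \eqref{eq-res}. Thus each $O_{i,j}$ is dense, and any vector in their intersection has the required property.

(b) By (a), $T$ has an upper frequently hypercyclic vector $x$. Let $u_M$ be the uniform distribution on $\{0,\ldots,M\}$. For each $j$ there are $\delta_j>0$ and integers $M(j,N)\geq N$ such that $u_{M(j,N)}$ gives mass at least $\delta_j$ to the return set of $x$ to $V_j$. Then $\mu_N=\sum_{j\geq 1}2^{-j}u_{M(j,N)}$ defines an averaging sequence for which this return set has lower density at least $2^{-j}\delta_j$.
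\end{proof}

By (b), the space in Theorem \ref{t-general} has to depend on $\mu$. By (a), the shift in that theorem is $\Aup_\mu$-hypercyclic without being $\Alow_\mu$-hypercyclic. For densities of this kind the answer to Question \ref{q1} is therefore complete: chaos and a dense generalised kernel guarantee hypercyclicity for each upper density, and for no lower density that is fixed in advance.

\end{document}
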